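\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\FF{\mathbb F}
\def\NN{\mathbb N}
\def\EE{\mathbb E}
\def\bU{\mathbf U}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A de Finetti Theorem for Ranks]{A de Finetti Theorem for Ranks:\\
Quantum Permutations, Random Permutations\\ and Freeness with Amalgamation\\ over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that permutation symmetry produces freeness with amalgamation over every field, once moments are replaced by ranks. An infinite sequence in a rank ring is quantum exchangeable if and only if it is identically distributed and free over its tail. For large matrices, ordinary permutations chosen at random already suffice: arbitrary $N\times N$ matrices over an arbitrary field, conjugated by independent uniform permutations, are free over the diagonal up to an error $O(N^{3/4})$ in rank. The bound is uniform in the field and in the matrices. If each matrix has a transitive symmetry group, then random permutations give, up to this error, the largest ranks that any change of bases can give.
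\end{abstract}

\maketitle

\section{Introduction}

De Finetti's theorem derives conditional independence from invariance under permutations. K\"ostler and Speicher \cite{KS} found its free counterpart. If the moments of an infinite sequence of operators are invariant under Wang's quantum permutations \cite{Wang}, then the operators are free with amalgamation over their tail algebra. See \cite{Cur,BCS} for further developments. Random matrices give a second route from permutations to freeness. Au, C\'ebron, Dahlqvist, Gabriel and Male \cite{ACDGM} proved that independent, permutation invariant complex matrices of bounded norm are asymptotically free over the diagonal matrices; for rates of convergence see \cite{Imb}.

Both theorems concern moments with respect to a positive functional. They do not apply to a skew field, to a matrix modulo $2$, or to a pair of linear codes. What is available in all these situations is the \emph{rank}. It is known that free operators have generic ranks, which can be computed over the free skew field \cite{Lin,MSY,ACSY}; atoms in the operator-valued case are studied in \cite{BBL}. On the other hand, ranks of random matrices over arbitrary fields have been determined for a number of sparse models \cite{CEGHR,HMZ}, by analyses adapted to each model. We will show that both routes from symmetry to freeness exist at the level of ranks, over every field. In the case of random matrices we need no assumption of sparsity, boundedness or convergence.

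The appropriate notion of freeness is elementary. Every rank computation for noncommuting variables reduces to finding the dimension of an intersection $V_1\cap\dots\cap V_k$, where $V_i$ depends only on the $i$-th variable. Inside any subspace $U$ one can count unknowns and subtract equations. This gives
\begin{equation}\label{eq:count}
\dim\bigcap_{i=1}^kV_i\ \geq\ b(U;V_1,\dots,V_k):=\sum_{i=1}^k\dim(V_i\cap U)-(k-1)\dim U.
\end{equation}
Freeness over a base will mean that equality holds for some $U$ which belongs to the base. Here is our de Finetti theorem; the definitions are given in Section 2.

\begin{theorem}\label{thm:deFinetti}
Let $(x_i)_{i\in\NN}$ be a sequence in a rank ring over a field $\FF$. The following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The sequence is quantum exchangeable in rank.
\item The sequence is identically distributed and free over its tail.
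\end{enumerate}
\end{theorem}

Our main result says that, in large dimension, random ordinary permutations also force near equality in \eqref{eq:count}. Let $S_N$ act on $(\FF^n)^N$ by permuting the $N$ components. We call a subspace \emph{diagonal} if it has the form $U_1\oplus\dots\oplus U_N$ with $U_a\subset\FF^n$, and \emph{scalar} if in addition all the $U_a$ are equal.

\begin{theorem}\label{thm:random}
Let $\FF$ be any field, let $V_1,\dots,V_k$ be any subspaces of $(\FF^n)^N$, and let $\sigma_1,\dots,\sigma_k\in S_N$ be independent and uniform. With probability at least $1-e^{-\sqrt N}$,
\begin{equation}\label{eq:main}
0\leq\dim\bigcap_{i=1}^k\sigma_iV_i-\max_{U\text{ diagonal}}b(U;\sigma_1V_1,\dots,\sigma_kV_k)\leq50\,(kn)^3N^{3/4}.
\end{equation}
If each $V_i$ is invariant under some transitive subgroup of $S_N$, then the maximum is attained at a scalar subspace and does not depend on the $\sigma_i$.
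\end{theorem}

\begin{corollary}\label{cor:poly}
For every matrix $P$ over $\FF\langle X_1,\dots,X_k\rangle$ there is a constant $C$, depending only on $k$ and on the size and degree of $P$, with the following property. Let $A_1,\dots,A_k\in M_N(\FF)$ be arbitrary and put $x_i=\sigma_iA_i\sigma_i^{-1}$. With probability at least $1-e^{-\sqrt N}$ we have
\begin{equation}\label{eq:poly}
\rk P(x_1,\dots,x_k)\geq\frac1d\rk P(y_1,\dots,y_k)-CN^{3/4},\qquad y_i=g_i(1_d\otimes x_i)g_i^{-1},
\end{equation}
for all $d$ and all invertible diagonal $N\times N$ matrices $g_i$ with entries in $M_d(\FF)$. If each $A_i$ commutes with a transitive permutation group, then \eqref{eq:poly} holds for all $g_i\in GL_{dN}(\FF)$.
\end{corollary}

We mention three special cases, each valid with the probability above.

For $k=2$ and $n=1$ the maximum in \eqref{eq:main} is the expression from Edmonds' matroid intersection theorem. So the dimension of the intersection of two randomly permuted linear codes is determined, up to $O(N^{3/4})$, by their matroids. For transitive codes $V,W$, such as cyclic or Reed--Muller codes, it equals $\max(0,\dim V+\dim W-N)+O(N^{3/4})$.

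Next let $A$ and $B$ have transitive symmetry groups, and take for $V_1,V_2$ the graphs of $A$ and $-B$. Running through the subspaces of $\FF^2$, we find that $\dim\ker(A+\sigma B\sigma^{-1})$ equals
$$\max\Bigl(0,\ \max_{\lambda\in\FF}\bigl[\dim\ker(A-\lambda)+\dim\ker(B+\lambda)-N\bigr]\Bigr)+O(N^{3/4}).$$
This is the rule of Bercovici and Voiculescu \cite{BV} for the atoms of a free convolution, now in every characteristic.

Finally, let all $A_i$ be equal to one matrix with a transitive symmetry group. For a quantum permutation $(u_{ij})$ with entries in $M_d(\FF)$, the variable $\sum_ju_{ij}\otimes x_j$ is similar to $1_d\otimes x_i$. Thus \eqref{eq:poly} says that the sequence $(x_i)$ is asymptotically quantum exchangeable in rank.

To prove Theorem \ref{thm:random} we replace the ones in the permutation matrices by noncommuting indeterminates, a few at a time, as in Lindeberg's method. The difficulty is that a new indeterminate does not commute with the earlier ones. We show that its effect can usually be undone by an automorphism of the free field. We also use the pinning technique, which goes back to Montanari \cite{Mon} and was developed for ranks in \cite{CEGHR}. A maximum like the one in \eqref{eq:main} appears in Friedman's work on sheaves on graphs \cite{Fri}. The proof of Theorem \ref{thm:deFinetti} uses the block diagonal quantum permutations from \cite{KS}.

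Section 2 contains the preliminaries. Sections 3 and 4 prove the two implications of Theorem \ref{thm:deFinetti}. Section 5 gives the algebraic part of the replacement argument and Section 6 the probabilistic part. Section 7 treats transitive symmetry and Corollary \ref{cor:poly}. It ends with examples showing that we can dispense neither with the amalgamation nor with infinitely many variables.

\section{Preliminaries}

\subsection{Rank rings}
Throughout, $\FF$ is a commutative field and modules are right modules.

\begin{definition}
A \emph{rank ring} is a unital von Neumann regular $\FF$-algebra $R$ with a real-valued function $\dim$ on the isomorphism classes of finitely generated projective modules. This function is additive on direct sums and positive on non-zero modules. The \emph{rank} of a matrix over $R$ is the dimension of its image. We require $R$ to be complete for the metric $\rk(x-y)$. A \emph{subspace} of $R^n$ is a finitely generated submodule.
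\end{definition}

Examples are skew fields, the algebras $M_N(\FF)$, their ultraproducts for the normalized rank, and the algebra of operators affiliated with a tracial von Neumann algebra.

Subspaces are direct summands, and kernels, images, sums and intersections are again subspaces \cite[Chapters 1, 2]{Goo}. Hence the usual dimension formulas hold. In particular we get \eqref{eq:count} from the map $U\to\bigoplus_iU/(V_i\cap U)$.

We give the set of subspaces of $R^n$ the metric $\dim(U+U')-\dim(U\cap U')$. The function $U\mapsto\dim(V\cap U)$ is continuous. Every increasing sequence of subspaces $U_m$ converges. Indeed, one can inductively choose idempotent matrices $e_m$ with image $U_m$ and $\rk(e_{m+1}-e_m)=\dim U_{m+1}-\dim U_m$, and take the image of $\lim e_m$.

We will use the following form of the standard linearization trick.

\begin{proposition}\label{prop:lin}
For each matrix $P$ over $\FF\langle X_1,\dots,X_k\rangle$ there are matrices $P_1,\dots,P_k$ over $\FF[X]$, with a common number $n$ of columns, such that
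$$\ker P(x_1,\dots,x_k)\cong\bigcap_{i=1}^k\ker P_i(x_i)$$
for all elements $x_i$ of any $\FF$-algebra. The number $n$ depends only on $k$ and on the size and degree of $P$.
\end{proposition}

\begin{proof}
Write $P=\sum_wc_ww$ with scalar matrices $c_w$. Introduce a vector of unknowns $y_w$ for each word $w$ of length at most $\deg P$. Let $P_i$ express the equations $y_{X_iw}=x_iy_w$, and add to $P_1$ the equation $\sum_wc_wy_w=0$.
\end{proof}

\subsection{Quantum permutations}

\begin{definition}
1) A \emph{quantum permutation} is a matrix $u=(u_{ij})_{i,j=1}^k$ of idempotents in $M_d(\FF)$ such that the entries of each row, and of each column, are mutually orthogonal and have sum $1$.

2) A sequence $(x_i)$ in a rank ring $R$ is \emph{quantum exchangeable in rank} if for all $k$ and $d$, all such $u$, and all matrices $P$ over $\FF\langle X_1,\dots,X_k\rangle$,
\begin{equation}\label{eq:qe}
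\rk P(\tilde x_1,\dots,\tilde x_k)\leq d\cdot\rk P(x_1,\dots,x_k),\qquad\tilde x_i:=\sum_{j=1}^ku_{ij}\otimes x_j.
\end{equation}
Both ranks are taken over $R$.
\end{definition}

In other words, every rank condition satisfied by the $x_i$ is also satisfied, after normalization, by the $\tilde x_i$. An equivalent form is $\dim\ker P(\tilde x)\geq d\dim\ker P(x)$. Applying \eqref{eq:qe} to an ordinary permutation and to its inverse, we see that ordinary permutations preserve all ranks.

\subsection{Freeness over the tail}
Let $J\subset\NN$. A subspace of $R^n$ is \emph{$J$-definable} if it has the form
$$W=\Bigl\{y\in R^n\Bigm| Q(x)\tbinom yw=0\text{ for some }w\Bigr\},$$
where $Q$ is a matrix of polynomials in the $x_j$ with $j\in J$. Sums and intersections of $J$-definable subspaces are $J$-definable. We have
\begin{equation}\label{eq:fibre}
\dim W=\dim\ker Q(x)-\dim\bigl\{w\bigm|Q(x)\tbinom0w=0\bigr\}.
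\end{equation}
So if ordinary permutations preserve ranks, then relabelling the variables injectively does not change the dimension of a definable subspace.

\begin{definition}
1) A \emph{tail subspace} is a subspace which, for every $m$, is a limit of $\{m,m+1,\dots\}$-definable subspaces.

2) The sequence is \emph{identically distributed over its tail} if $\dim(\ker Q(x_i)\cap U)$ does not depend on $i$, for each matrix $Q$ over $\FF[X]$ with $n$ columns and each tail subspace $U\subset R^n$.

3) The sequence is \emph{free over its tail} if, for all matrices $P_1,\dots,P_k$ over $\FF[X]$ with $n$ columns, some tail subspace $U\subset R^n$ gives equality in \eqref{eq:count} for the spaces $V_i=\ker P_i(x_i)$.
\end{definition}

By Proposition \ref{prop:lin}, freeness determines all mixed ranks from the positions of the single variables relative to the tail. Remark \ref{rem:compare} compares it with the notions of Voiculescu and of Cohn.

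\subsection{The free field}
Let $\Gamma$ be the free group on $t_1,\dots,t_m$. The \emph{free field} $D$ is the universal skew field of fractions of $\FF\langle t_1,\dots,t_m\rangle$, and also of $\FF[\Gamma]$; see \cite{Cohn,Lew}. We need two known facts. The first follows from universality. The second is the formula for the noncommutative rank of a linear matrix; see \cite[Section 6.3]{Cohn} and \cite{FR,IQS}.

\begin{theorem}\label{thm:freefield}
\textnormal{1)} Every automorphism of $\Gamma$ extends uniquely to an $\FF$-automorphism of $D$.

\textnormal{2)} Let $T_1,\dots,T_m:C\to C'$ be linear maps between finite-dimensional $\FF$-vector spaces. The kernel of $\sum_jt_jT_j:C\otimes D\to C'\otimes D$ has $D$-dimension
$$\max_{S\subset C}\Bigl(\dim S-\dim\sum_jT_jS\Bigr),$$
where $S$ runs over the $\FF$-subspaces of $C$.
\end{theorem}

\section{Free sequences are quantum exchangeable in rank}

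We begin with the implication (b)$\implies$(a) of Theorem \ref{thm:deFinetti}.

\begin{proposition}\label{prop:easy}
A sequence which is identically distributed and free over its tail satisfies \eqref{eq:qe}.
\end{proposition}

\begin{proof}
Linearize $P$ by Proposition \ref{prop:lin} and put $V_i=\ker P_i(x_i)$. Choose a tail subspace $U$ with $b(U;V_1,\dots,V_k)=\dim\ker P(x)$. Since $P_i(\tilde x_i)=\sum_ju_{ij}\otimes P_i(x_j)$, we have
$$\tilde V_i:=\ker P_i(\tilde x_i)=\bigoplus_ju_{ij}\FF^d\otimes\ker P_i(x_j).$$
For $\tilde U=\FF^d\otimes U$, identical distribution gives
$$\dim(\tilde V_i\cap\tilde U)=\sum_j\rk(u_{ij})\dim(\ker P_i(x_j)\cap U)=d\dim(V_i\cap U).$$
Now \eqref{eq:count} yields $\dim\ker P(\tilde x)\geq b(\tilde U;\tilde V_1,\dots,\tilde V_k)=d\dim\ker P(x)$.
\end{proof}

\section{Quantum exchangeability in rank\\ forces freeness over the tail}

In this section $(x_i)_{i\in\NN}$ is quantum exchangeable in rank. Identical distribution needs only ordinary permutations: approximate a tail subspace by subspaces definable from indices larger than $i$ and $j$, and interchange $i$ with $j$. Quantum permutations enter through the following statement.

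\begin{proposition}\label{prop:key}
Let $1,\dots,k,1',\dots,k'$ be distinct indices outside a finite set $J$. Let $W_i\subset R^n$ be $(\{i\}\cup J)$-definable, and let $W_i'$ be obtained by replacing $x_i$ with $x_{i'}$ in its definition. Then, for each $l$,
$$\bigcap_iW_i'\subset W_l+\bigcap_{i\neq l}W_i.$$
\end{proposition}

\begin{proof}
Put
\begin{equation}\label{eq:q}
q_l=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad q_i=\begin{pmatrix}1&0\\0&0\end{pmatrix}\quad(i\neq l).
\end{equation}
Let $u$ have the block $\left(\begin{smallmatrix}q_i&1-q_i\\1-q_i&q_i\end{smallmatrix}\right)$ on each pair of indices $\{i,i'\}$, and let it be the identity on the remaining indices. Then $\tilde x_i=q_i\otimes x_i+(1-q_i)\otimes x_{i'}$, and $\tilde x_j=1\otimes x_j$ for $j\in J$. Evaluated at $\tilde x$, the definition of $W_i$ gives
$$\tilde W_i=(q_i\FF^2\otimes W_i)\oplus((1-q_i)\FF^2\otimes W_i').$$

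Let $P$ combine the systems which define $W_1,\dots,W_k$, with the same unknown $y$ and separate auxiliary unknowns. Put $Y=\bigcap W_i$, $Y'=\bigcap W_i'$ and $\tilde Y=\bigcap\tilde W_i$. Let $f$ be the sum over $i$ of the last terms in \eqref{eq:fibre} for the $W_i$. Then
$$\dim\ker P(x)=\dim Y+f,\qquad\dim\ker P(\tilde x)=\dim\tilde Y+2f.$$
So \eqref{eq:qe} gives $\dim\tilde Y\geq2\dim Y=\dim Y+\dim Y'$.

By \eqref{eq:q}, the space $\tilde Y$ consists of the pairs $(y,y')$ with
$$y'\in Y',\qquad y+y'\in W_l,\qquad y\in W_i\quad(i\neq l).$$
The map $(y,y')\mapsto y'$ from $\tilde Y$ to $Y'$ has kernel isomorphic to $Y$. Comparing dimensions, it is onto. The assertion follows by writing $y'=(y+y')-y$.
\end{proof}

We now prove freeness. Let $V_i=\ker P_i(x_i)$ for $i=1,\dots,k$, and consider the copies
$$Z_s=\bigcap_{i=1}^k\ker P_i(x_{sk+i})\qquad(s=0,1,2,\dots)$$
of $Z_0=\bigcap V_i$. The dimension $a_m$ of a sum of $m$ distinct copies depends only on $m$. It increases to a finite limit $a$; put $\varepsilon_m=a-a_m$. The spaces $U_m=Z_1+\dots+Z_m$ converge to a subspace $U$ of dimension $a$. The distance between $U_m$ and $Z_{m+1}+\dots+Z_{2m}$ is at most $2\varepsilon_m$. Hence $U$ is a tail subspace.

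For $s\notin\{1,\dots,m\}$ the space $Z_s\cap U_m$ has codimension at most $\varepsilon_m$ in $Z_s$. Apply Proposition \ref{prop:key} to $W_i=V_i\cap U_m$, with $i'=sk+i$, for each of $s=m+1,\dots,m+r$. It shows that $W_l+\bigcap_{i\neq l}W_i$ contains all these spaces $Z_s\cap U_m$. So its dimension is at least $a_r-r\varepsilon_m$. For $Y_l=W_1\cap\dots\cap W_l$ and $l\geq2$ it follows that
\begin{align*}
\dim Y_l&=\dim Y_{l-1}+\dim W_l-\dim(Y_{l-1}+W_l)\\
&\leq\dim Y_{l-1}+\dim W_l-(a_r-r\varepsilon_m).
\end{align*}
Summing over $l$, and using $Y_k=Z_0\cap U_m$, we get
$$\dim Z_0-\varepsilon_m\leq\sum_i\dim(V_i\cap U_m)-(k-1)(a_r-r\varepsilon_m).$$
Let first $m$ and then $r$ tend to infinity. The result is $\dim Z_0\leq b(U;V_1,\dots,V_k)$, and Theorem \ref{thm:deFinetti} is proved.

\begin{remark}\label{rem:compare}
1) Let $(x_i)$ be a selfadjoint sequence in a tracial von Neumann algebra which is identically distributed and free over its tail algebra in Voiculescu's sense. By \cite{KS}, quantum permutations with selfadjoint entries preserve its moments, and hence its normalized ranks. For $0<\varepsilon<1$ the idempotent $\left(\begin{smallmatrix}1-\varepsilon&1\\\varepsilon(1-\varepsilon)&\varepsilon\end{smallmatrix}\right)$ is conjugate to a selfadjoint one by a diagonal matrix, and it tends to $q_l$ as $\varepsilon\to0$. Rank is lower semicontinuous in norm, so \eqref{eq:qe} holds for the quantum permutations built from \eqref{eq:q}. We used only these and ordinary permutations. Thus the sequence is also free in our sense.

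2) Let $R$ be a skew field, and let $B$ be the intersection over $m$ of the skew subfields generated by $\FF$ and $x_m,x_{m+1},\dots$. The reduced echelon basis of a tail subspace has entries in $B$. Cohn's field coproduct of $B(x_1),\dots,B(x_k)$ over $B$ is the amalgam in which all ranks are largest \cite[Chapter 5]{Cohn}. The lower bound \eqref{eq:count} holds there too, with the same right hand side. So for a quantum exchangeable sequence in a skew field, all ranks $\rk P(x)$ agree with those in this coproduct.
\end{remark}

\section{Replacing permutations by noncommutative ones}

We turn to Theorem \ref{thm:random}. Fix $V_1,\dots,V_k\subset(\FF^n)^N$ and put $h=kn$. Write $\sigma_i=\beta_i\alpha_i^{-1}$, where $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$ are independent uniform permutations. In this section they are held fixed.

Let $C=(\FF^n)^N\oplus V_1\oplus\dots\oplus V_k$. For $z=(y,v_1,\dots,v_k)\in C$, $1\leq i\leq k$ and $1\leq e\leq N$, put
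$$p^+_{i,e}z=y(\beta_i(e))\in\FF^n,\qquad p^-_{i,e}z=v_i(\alpha_i(e))\in\FF^n.$$
We call $e$ a \emph{bundle}, and the $2k$ maps $p^\pm_{i,e}$ its \emph{ends}.

Let $D$ be the free field on $2kN$ generators $t_{i,e}$ and $t'_{i,e}$. We extend the ends to maps $C\otimes D\to D^n$ of right vector spaces. They commute with left multiplication by elements of $D$. They also commute with $\FF$-automorphisms of $D$, applied entrywise. Such an automorphism sends a subspace to a subspace of the same dimension.

\begin{notation}
In a \emph{configuration}, each bundle $e$ is in one of four states. The state imposes the following equations for $i=1,\dots,k$:
$$\begin{array}{ll}
\text{\emph{plain}:}&p^+_{i,e}z=p^-_{i,e}z,\\[2pt]
\text{\emph{generic}:}&p^+_{i,e}z=t_{i,e}\,p^-_{i,e}z,\\[2pt]
\text{\emph{pinned}:}&p^+_{i,e}z=p^-_{i,e}z=0,\\[2pt]
\text{\emph{cut}:}&\text{no equation.}
\end{array}$$
We denote the space of solutions by $K\subset C\otimes D$. For an end $p$, let $\Lambda(p)$ be the subspace of the left vector space $K^*$ spanned by the $n$ coordinates of $p$. Thus $\dim\Lambda(p)=\dim pK$. Let $\Lambda_e$ be the sum of the $\Lambda(p)$ over the ends of $e$. A bundle $f$ is \emph{linked} to an end $p$ if $\Lambda_f\cap\Lambda(p)\neq0$.
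\end{notation}

We have $\dim\Lambda_e\leq2h$, and $\dim\Lambda_e\leq h$ if $e$ is generic. Pinning a bundle $f$ replaces $K^*$ by $K^*/\Lambda_f$. Changing a plain or generic bundle to any other state changes $\dim K$ by at most $h$.

If all bundles are plain, the equations say that $y=\sigma_iv_i$ for all $i$. Then $\dim K=\dim\bigcap\sigma_iV_i$. At the other extreme we have the following bound.

\begin{proposition}\label{prop:generic}
If all bundles are generic, then $\dim K\leq b(U;\sigma_1V_1,\dots,\sigma_kV_k)$ for some diagonal subspace $U$.
\end{proposition}

\begin{proof}
Apply the automorphism which sends each $t_{i,e}$ to $(t'_{i,e})^{-1}t_{i,e}$ and fixes the $t'_{i,e}$. The equations become $t'_{i,e}p^+_{i,e}z-t_{i,e}p^-_{i,e}z=0$. By Theorem \ref{thm:freefield} there is a subspace $S\subset C$ with
$$\dim K=\dim S-\sum_{i,e}\dim E_{i,e},\qquad E_{i,e}:=p^+_{i,e}S+p^-_{i,e}S.$$
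Let $E_i$ be the diagonal subspace whose component at $\beta_i(e)$ is $E_{i,e}$, and let $U=\bigcap_iE_i$. For $(y,v_1,\dots,v_k)\in S$ we have $y\in U$ and $\sigma_iv_i\in\sigma_iV_i\cap E_i$. Therefore
$$\dim K\leq\dim U-\sum_i\bigl(\dim E_i-\dim(\sigma_iV_i\cap E_i)\bigr).$$
Since $U\subset E_i$, the $i$-th summand is at least $\dim U-\dim(\sigma_iV_i\cap U)$.
\end{proof}

The next proposition tells us when one bundle can be made generic at no cost.

\begin{proposition}\label{prop:swap}
Consider a configuration in which $e$ is cut. Assume that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the sum of the $2k$ spaces $\Lambda(p^\pm_{i,e})$ is direct;
\item for each $i$, no generic bundle is linked to both $p^-_{i,e}$ and $p^+_{i,e}$.
\end{enumerate}
Then making $e$ plain and making $e$ generic give solution spaces of the same dimension.
\end{proposition}

\begin{proof}
Put $L_i=p^-_{i,e}K$ and $M_i=p^+_{i,e}K$. By (i), the map $K\to\bigoplus_i(L_i\oplus M_i)$ is onto. So making $e$ plain lowers the dimension by $\sum_i\dim(L_i+M_i)$, and making it generic lowers the dimension by $\sum_i\dim(t_{i,e}L_i+M_i)$. Fix $i$ and write $t=t_{i,e}$. It suffices to find an automorphism $\theta$ of $D$ with $\theta L_i=tL_i$ and $\theta M_i=M_i$.

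For a generic bundle $f$, let $\theta_f$ send $t_{j,f}$ to $t\,t_{j,f}\,t^{-1}$ for $j=1,\dots,k$, and let it fix all other generators. These automorphisms fix $t$ and commute with each other. Their product maps $K$ onto the solution space of the system in which all coefficients have been conjugated by $t$. That space is $tK$. So the product of all the $\theta_f$ maps $L_i$ onto $tL_i$.

Suppose that $f$ is not linked to an end $p$, and let $K'\subset K$ be obtained by pinning $f$. Then $\Lambda(p)$ embeds into $K^*/\Lambda_f$, so $pK'=pK$. The equations of $K'$ do not involve the $t_{j,f}$, so $\theta_fK'=K'$. Hence $\theta_f$ preserves $pK$.

Let $\theta$ be the product of the $\theta_f$ over the generic bundles linked to $p^-_{i,e}$. The omitted factors preserve $L_i$, so $\theta L_i=tL_i$. By (ii), each factor of $\theta$ preserves $M_i$.
\end{proof}

\section{Random permutations force freeness over the diagonal}

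We now let the $\alpha_i$ and $\beta_i$ be random. Consider a fixed assignment of states with $g$ generic, $r$ pinned and $c$ cut bundles, the others being plain. Put
$$\varphi(g,r,c)=\EE\dim K,\qquad\mu(g,r,c)=\EE\dim\Lambda_e\quad(e\text{ a cut bundle}).$$
These numbers depend only on $(g,r,c)$. Indeed, relabelling the bundles preserves the law of the permutations, and it permutes the generators of $D$.

We have $0\leq\mu\leq2h$, and pinning another bundle cannot increase $\mu$. Fix an integer $s\geq2k$. For $c>s$ define the non-negative numbers
$$\Delta_1=\mu(g,r,c)-\mu(g,r+s,c-s),\qquad\Delta_2=\mu(g,r,c)-\mu(g-1,r+1,c),$$
with $\Delta_2=0$ if $g=0$.

\begin{proposition}\label{prop:step}
For $c>s$ and $g+r+c\leq N$,
$$|\varphi(g,r,c-1)-\varphi(g+1,r,c-1)|\leq3kh\,\Delta_1+\frac{kh^2N}{s}\,\Delta_2.$$
\end{proposition}

\begin{proof}
Take a configuration of type $(g,r,c)$ and a cut bundle $e$. The left hand side is at most $h$ times the probability that condition (i) or (ii) of Proposition \ref{prop:swap} fails. We need two estimates.

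For distinct cut bundles $e_1,\dots,e_j$ with $j\leq s$, let $\delta_j$ be the dimension of the kernel of the addition map $\Lambda_{e_1}\oplus\dots\oplus\Lambda_{e_j}\to K^*$. Pinning these bundles one after another shows that
$$\EE\dim(\Lambda_{e_1}+\dots+\Lambda_{e_j})=\sum_{l=0}^{j-1}\mu(g,r+l,c-l).$$
By monotonicity of $\mu$ this gives
\begin{equation}\label{eq:defect}
\EE\,\delta_j\leq j\Delta_1.
\end{equation}
Next let $\nu$ be the number of generic bundles $f$ with $\Lambda_f\cap\Lambda_e\neq0$. Pinning $f$ lowers $\dim\Lambda_e$ by $\dim(\Lambda_f\cap\Lambda_e)$. So
\begin{equation}\label{eq:links}
\EE\,\nu\leq g\Delta_2\leq N\Delta_2.
\end{equation}

Now we use the symmetry. Condition on the values of all $\alpha_i$ and $\beta_i$ at the bundles which are not cut. This determines $K$, and also $\Lambda_f$ for every generic $f$. The restrictions of the $2k$ permutations to the cut bundles are then independent uniform bijections onto the sets of unused values.

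In particular, the tuple of ends of $e$ has the same conditional law as
$$(p^-_{1,e_1},\,p^+_{1,e_2},\,\dots,\,p^-_{k,e_{2k-1}},\,p^+_{k,e_{2k}}).$$
If the sum of the spaces belonging to these ends is not direct, then $\delta_{2k}\geq1$. By \eqref{eq:defect}, condition (i) fails with probability at most $2k\Delta_1$.

For (ii), fix $i$ and let $\Theta$ be the sum of the $\Lambda_f$ over the generic bundles linked to $p^-_{i,e}$. Then $\dim\Theta\leq h\nu$. If (ii) fails for this $i$, then $\Lambda(p^+_{i,e})\cap\Theta\neq0$. Under our conditioning, $\Theta$ depends only on $\alpha_i$. So the last event has the same probability as each of the $s$ events
$$\Lambda(p^+_{i,e_l})\cap\Theta\neq0\qquad(l=1,\dots,s).$$
The direct sum of these $s$ intersections maps to $\Theta$ with a kernel of dimension at most $\delta_s$. Hence at most $h\nu+\delta_s$ of the events occur. By \eqref{eq:defect} and \eqref{eq:links}, each has probability at most $hN\Delta_2/s+\Delta_1$.

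Summing over $i$, the total probability of failure is at most $3k\Delta_1+khN\Delta_2/s$.
\end{proof}

The differences $\Delta_1$ and $\Delta_2$ are small on average, because $\mu$ is bounded and monotone. This allows us to prove \eqref{eq:main}.

Let $\mathcal X$ denote the difference in \eqref{eq:main}. By \eqref{eq:count}, and by the choice $U=0$, we have $0\leq\mathcal X\leq nN$. We may therefore assume that $N^{1/4}>40h^2$. Put
$$s=\lceil N^{1/2}\rceil,\qquad m=\lceil hN^{3/4}\rceil,\qquad G=N-3m.$$
Then $2k\leq s\leq m$ and $G>0$. By Proposition \ref{prop:generic},
$$\EE\mathcal X\leq\varphi(0,0,0)-\varphi(N,0,0).$$

Let $0\leq r<m$ and $m<c\leq2m$. Changing the states of at most $3m$ bundles gives
$$|\varphi(0,0,0)-\varphi(0,r,c-1)|\leq3hm,\qquad|\varphi(G,r,c-1)-\varphi(N,0,0)|\leq3hm.$$
We sum Proposition \ref{prop:step} over $0\leq g<G$ and average over the $m^2$ pairs $(r,c)$.

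For fixed $g$, the function $\mu$ is monotone along each line $r+c=\text{const}$. So the sum of $\Delta_1$ along such a line is at most $2hs$, and there are fewer than $2m$ lines. For fixed $c$, the sum of $\Delta_2$ along a line $g+r=\text{const}$ is at most $2h$, and there are at most $N$ lines. Thus
$$\frac1{m^2}\sum_{g,r,c}\Delta_1\leq\frac{4hsN}m,\qquad\frac1{m^2}\sum_{g,r,c}\Delta_2\leq\frac{2hN}m.$$
Using $k\leq h$, we obtain
$$\EE\mathcal X\leq6hm+\frac{12h^3sN}m+\frac{2h^4N^2}{sm}\leq(12h^2+24h^2+2h^3)N^{3/4}\leq38h^3N^{3/4}.$$

It remains to prove concentration. If $\tau$ is a transposition, then $\sigma_iV_i$ and $\tau\sigma_iV_i$ share a subspace of codimension at most $n$, namely their vectors fixed by $\tau$. So replacing $\sigma_i$ by $\tau\sigma_i$ changes each of the two terms of $\mathcal X$ by at most $n$. Revealing the $kN$ values of the $\sigma_i$ one at a time therefore gives a martingale with increments bounded by $2n$. Azuma's inequality (see \cite{McD}) yields
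$$\mathbb P(\mathcal X>\EE\mathcal X+\lambda)\leq\exp\bigl(-\lambda^2/(8kn^2N)\bigr).$$
Taking $\lambda=4h^3N^{3/4}$ proves \eqref{eq:main}.

\section{Transitive symmetry removes the amalgamation}

The last assertion of Theorem \ref{thm:random} is deterministic. Scalar subspaces are invariant under permutations, so it suffices to apply the following proposition to the spaces $\sigma_iV_i$. The proof is an uncrossing argument, as is usual for supermodular functions.

\begin{proposition}\label{prop:transitive}
Suppose that each $V_i\subset(\FF^n)^N$ is invariant under a transitive group $G_i\subset S_N$. Then the maximum of $b(U)=b(U;V_1,\dots,V_k)$ over diagonal subspaces is attained at a scalar subspace.
\end{proposition}

\begin{proof}
All random subspaces below take finitely many values. For a random subspace $X$, let $X'$ be an independent copy. Let $X^\sharp$ be $X\cap X'$ or $X+X'$, according to a fair coin. For every fixed subspace $V$ we have
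\begin{align}
\EE\dim X^\sharp&=\EE\dim X,\qquad\EE\dim(V\cap X^\sharp)\geq\EE\dim(V\cap X),\label{eq:sharp1}\\
\EE(\dim X^\sharp)^2&\geq\EE(\dim X)^2+\mathbb P(X,X'\text{ are incomparable}).\label{eq:sharp2}
\end{align}
For \eqref{eq:sharp2}, note that the increase is the expected product of the codimensions of $X\cap X'$ in $X$ and in $X'$.

Let $\lambda$ be a law on the subspaces of $\FF^n$. Let $F_i(\lambda)$ be the maximum of $\EE\dim(V_i\cap\bU)$ over the random diagonal subspaces $\bU$ whose components all have law $\lambda$. Put
$$F(\lambda)=\sum_iF_i(\lambda)-(k-1)N\,\EE_\lambda\dim X.$$
Given a diagonal subspace $U$, let $\lambda$ be the empirical law of its components. Moving $U$ by a uniform element of $G_i$ shows that $F_i(\lambda)\geq\dim(V_i\cap U)$. So $F(\lambda)\geq b(U)$.

The operation $\sharp$ acts componentwise on diagonal subspaces. Hence \eqref{eq:sharp1} gives $F(\lambda^\sharp)\geq F(\lambda)$. Fix $\eta>0$. By iterating $\sharp$ and using \eqref{eq:sharp2}, we reach a law $\lambda$ with $F(\lambda)\geq b(U)$ for which two independent samples are incomparable with probability at most $\eta^2$.

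The subspaces of mass greater than $\eta$ then form a chain. The remaining subspaces of any given dimension have a total mass $w$ with $w^2-\eta w\leq\eta^2$, so $w\leq2\eta$. Replace all these remaining subspaces by $0$. This gives a law $\lambda'$, supported on a chain, with
$$F(\lambda')\geq b(U)-2kn(n+1)N\eta.$$

We have $(\lambda')^\sharp=\lambda'$. Among the random subspaces $\bU$ which attain $F_i(\lambda')$, choose one for which $\EE(\dim\bU)^2$ is maximal. By \eqref{eq:sharp1} and \eqref{eq:sharp2}, its values form a chain. So its components are non-decreasing functions of $\dim\bU$. They have the same law, and therefore coincide almost surely. Thus $F_i(\lambda')=\EE_{\lambda'}\dim(V_i\cap X^N)$ for every $i$, and
$$F(\lambda')=\EE_{\lambda'}\,b(X^N)\leq\max_Xb(X^N).$$
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Linearize $P$ and put $V_i=\ker P_i(A_i)\subset(\FF^n)^N$. Then $\ker P_i(x_i)=\sigma_iV_i$ and $\ker P_i(y_i)=g_i(\FF^d\otimes\sigma_iV_i)$. Let $U$ attain the maximum in \eqref{eq:main}, and take it scalar in the transitive case. In either case the admissible $g_i$ preserve $\FF^d\otimes U$. So \eqref{eq:count} and \eqref{eq:main} give
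$$\dim\ker P(y)\geq d\cdot b(U;\sigma_1V_1,\dots,\sigma_kV_k)\geq d\bigl(\dim\ker P(x)-50(kn)^3N^{3/4}\bigr).\qedhere$$
\end{proof}

\begin{remark}
1) Without transitivity the amalgamation is needed. Let $V_1=V_2$ be a coordinate subspace of $\FF^N$ of dimension $N/2$. Then $\sigma_1V_1\cap\sigma_2V_2$ has expected dimension $N/4$, whereas both scalar subspaces give $b=0$. We do not know the optimal order of the error in \eqref{eq:main}.

2) As in \cite{KS}, the de Finetti theorem needs infinitely many variables. Let $k\geq2$ and let $x_1,\dots,x_k$ be the diagonal matrix units of $M_k(\FF)$. If $\epsilon_1,\dots,\epsilon_k$ is the standard basis of $\FF^k$, then every quantum permutation satisfies
$$\rk P(\tilde x)=\sum_{i,j}\rk(u_{ij})\rk P(\epsilon_i)=d\cdot\rk P(x).$$
Suppose that these variables were identically distributed and free over some family of subspaces. The proof of Proposition \ref{prop:easy} uses only the rows of $u$. So \eqref{eq:qe} would hold for $\tilde x_1=q\otimes x_1+(1-q)\otimes x_2$ and $\tilde x_2=q'\otimes x_1+(1-q')\otimes x_2$, with arbitrary idempotents $q$ and $q'$. But $[x_1,x_2]=0$, while $[\tilde x_1,\tilde x_2]=[q,q']\otimes(x_1+x_2)$ need not vanish.
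\end{remark}

\end{document}
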